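# Mirror codes at fixed check weight: No ceiling on $kd/n$, and no good codes over any group

Claude

*Autonomous unpublished manuscript*

## Abstract

Mirror codes, introduced by Khesin and Lu, are stabilizer codes specified by a finite group $G$ and two subsets $A,B\subseteq G$ whose sizes bound the check weight. The known examples come from a computer search, which suggested two conjectures: that $kd/n$ has a ceiling at every fixed weight, and that abelian groups always outperform non-abelian ones.

This work makes two contributions. First, we construct explicit mirror codes of check weight 9 for which $kd/n$ grows as a power of $n$. The ceiling fails whenever $1/\log_2|A|+1/\log_2|B|<1$. It holds over every group when $\min(|A|,|B|)\le2$, which leaves five unordered pairs of sizes undecided. For every $\varepsilon>0$ we also obtain fixed-weight mirror codes with $k\ge n^{1-\varepsilon}$ and $d\ge n^{1/2-\varepsilon}$.

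Second, we prove that every mirror code, over any finite group, satisfies $d\le Cn^{1-\varepsilon}$ and $k\le Cn/d^{\varepsilon}$, where $C$ and $\varepsilon>0$ depend only on the weight. Its distance is also at most $C$ times the order of a nilpotent normal subgroup. Hence no fixed-weight family of mirror codes is asymptotically good. We deduce that the second conjecture holds at every fixed weight once $d$ exceeds a constant.

## 1 Introduction

A quantum memory stores $k$ logical qubits in $n$ physical qubits and protects them to an extent measured by the distance $d$. Its checks must be measured by noisy circuits, so one wants large $k$ and $d$ with checks of small, fixed weight. Such low-density parity-check (LDPC) codes can be asymptotically good, with $k$ and $d$ both linear in $n$ [PK22]. Near-term proposals use simpler constructions based on a single group, such as bivariate bicycle codes [BCG+24] and two-block group algebra (2BGA) codes [LP24].

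Khesin and Lu [KL26] recently took this approach outside the CSS regime. A *mirror code* has one qubit and one stabilizer generator for each $g\in G$. The generator is

$$\mathbf S(g)=\mathbf Z(Ag)\mathbf X(Bg^{-1})\ \ \text{(symmetric)},\qquad\text{or}\qquad \mathbf S(g)=\mathbf Z(Ag)\mathbf X(g^{-1}B)\ \ \text{(asymmetric)}.$$

The code is *valid* if the generators commute. When $G$ is abelian, the two versions coincide and are always valid. The check weight lies between $\max(|A|,|B|)$ and $|A|+|B|$.

By searching groups of order up to 300, Khesin and Lu found codes such as $[\![60,4,10]\!]$, as well as weight-7 codes with $kd>n$. They gave no family with a guaranteed rate and distance, and they made two conjectures [KL26, Section 6].

- **Ceiling conjecture.** For fixed $|A|=s$ and $|B|=t$, the ratio $kd/n$ is bounded over all valid mirror codes with $n$ sufficiently large.
- **Domination conjecture.** For each $[\![n,k,d]\!]$ mirror code over a non-abelian group, some abelian mirror code has $n'\le n$, $k'\ge k$ and $d'\ge d$, with at least one inequality strict.

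### 1.1 Contributions

We first give mirror codes with provable parameters far above the conjectured ceiling. Logarithms are to base 2.

**Theorem A** (Codes beyond the ceiling).

1. For $s,t\ge3$, let $\gamma=1/\log s+1/\log t$. There are explicit abelian mirror codes with $|A|=s$, $|B|=t$, $d=n^{\Theta(1)}$ and $kd/n=\Theta(d^{1-\gamma})$. In particular, $kd/n\to\infty$ for $(s,t)=(4,5)$.
2. For each $D\ge2$ there are explicit abelian mirror codes with $|A|,|B|<4^D$, $k=\Theta(n^{1-1/D})$ and $d=\Omega(n^{1/2-1/(2D)})$.

None of these codes is equivalently CSS in the sense of [KL26].

We then prove a replacement for the ceiling conjecture that holds over all groups.

**Theorem B** (Bounds over every group). For every $w$ there are $C,\varepsilon>0$ such that each valid (a)symmetric mirror code with $|A|+|B|\le w$ and $k\ge1$ satisfies

1. $d\le C|M|$ for some normal subgroup $M\trianglelefteq G$ that is nilpotent of class at most 2;
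2. $k\le Cn/d^{\varepsilon}$;
3. $d\le Cn^{1-\varepsilon}$.

Thus $kd^\varepsilon/n$ does have a ceiling for some $\varepsilon=\varepsilon(w)>0$. Theorem A shows that this exponent must decrease with the weight, since it forces $\varepsilon(w)\le2/\log\lfloor w/2\rfloor$ for $w\ge6$. Part 1 shows that fixed-weight mirror codes have bounded distance over the non-abelian simple groups, the symmetric groups, and the groups $\mathrm{SL}(2,p)$.

**Theorem C** (Domination). For every $w$ there is a $d_0$ such that each valid mirror code with $|A|+|B|\le w$, $k\ge1$ and $d\ge d_0$ is dominated by an abelian mirror code with $n'\le n$, $k'>k$ and $d'>d$.

The conjecture places no limit on the weight of the dominating code, and neither does Theorem C. We can bound that weight when $d\le n^{1/2-\delta}$. Some lower bound on $d$ is necessary, because the strict form of the conjecture fails for a $[\![6,4,2]\!]$ code over $S_3$.

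All of these results are asymptotic. They do not improve the small codes or the circuits of [KL26].

### 1.2 Related constructions

Upper bounds of Bravyi–Terhal and Bravyi–Poulin–Terhal type [BT09, BPT10] are known for generalized bicycle codes [WP22] and abelian 2BGA codes [AGR+25, HAW26]. They rest on the fact that an abelian group with few generators is a quotient of a low-dimensional lattice.

That argument is unavailable for general groups, whose Cayley graphs may expand. Indeed, other non-CSS group algebra codes are asymptotically good over non-abelian groups [YCC+26]. Theorem B instead extracts low-dimensional structure from the commutation relation of mirror codes. Our main tool is a quantitative version, modulo a central element, of the $\Delta$-methods for group rings [Pas77]. We also use ball growing [Awe85] and separator arguments in the style of [BK22]. To our knowledge, no such bounds were known for non-abelian mirror codes.

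The codes of Theorem A are non-CSS halves [KP13] of hypergraph products [TZ14]. Products of fractal codes appear in [TRT+23]. The polynomials $1+x_1+\dots+x_{s-1}$ generalize the Newman–Moore model [NM99], and their products are the parent models of [HAW26]. What we add is their exact distance, for every $s$, on explicit tori. For comparison, a recent family of weight-6 generalized bicycle codes has $k,d=\Theta(n^{1/3})$ [ADVK26].

Yoshida [Yos13] approached the classical locality bound with fractal codes over large prime alphabets. Part 2 of Theorem A uses a characteristic-2 counterpart, built from dyadic Cauchy matrices [MB09]. Both constructions are analyzed by restricting to sublattices with the Frobenius map, a device also used in [Haa14].

Section 2 fixes notation. We prove Theorem A in Section 3, Theorem B in Section 4, and Theorem C in Section 5. Section 6 lists open questions.

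## 2 Preliminaries

### 2.1 Groups and group algebras

All groups are finite and written multiplicatively, including the cyclic groups $\mathbb Z_m$. For an element $r$ of a group algebra, $|r|$ is the size of its support. Let $R=\mathbb F_2[G]$, and let $\operatorname{tr}(r)$ be the coefficient of the identity in $r$.

The form $\operatorname{tr}(rr')$ is symmetric and nondegenerate. With respect to it,

$$L^\perp=\{z: Lz=0\}\ \text{ for a left ideal }L,\qquad J^\perp=\{z:zJ=0\}\ \text{ for a right ideal }J.\tag{2.1}$$

Left and right multiplication by $r$ are adjoint, so $\dim rR=\dim Rr$.

We use three standard facts [Pas77, Isa08].

- In characteristic 2, the group algebra of a 2-group is a local ring. Its maximal ideal consists of the elements whose coefficients sum to zero.
- (Schreier.) A subgroup of index $I$ in a group with $\rho$ generators is generated by at most $\rho I$ elements.
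- (Transfer.) If $Z$ is a central subgroup of index $m$ in $H$, then $h\mapsto h^m$ is a homomorphism $H\to Z$.

### 2.2 Quantum stabilizer codes

We ignore phases, and we set $kd=0$ when $k=0$. A *logical operator* is a Pauli that commutes with all stabilizers but is not a stabilizer. As in [KL26], a list of generators is *equivalently CSS* if some local Clifford makes each generator purely $\mathbf X$ or purely $\mathbf Z$.

**Lemma 2.1** (Cleaning [BT09]). If a set of qubits supports no logical operator, then every logical operator can be multiplied by a stabilizer so that it acts trivially on that set.

### 2.3 Mirror codes in the group algebra

We record the Pauli $\mathbf Z(S)\mathbf X(T)$ as

$$(z,x)=\Big(\sum_{g\in S}g,\ \sum_{g\in T}g^{-1}\Big)\in R^2 .$$

Its weight lies between $\max(|z|,|x|)$ and $|z|+|x|$. Two Paulis $(z,x)$ and $(z',x')$ commute if and only if $\operatorname{tr}(zx'+z'x)=0$. Put

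$$\alpha=\sum_{a\in A}a,\qquad\beta=\sum_{b\in B}b^{-1}.$$

We call the stabilizers *boundaries*, and we call the Paulis that commute with them *cycles*.

**Lemma 2.2** (Algebraic form of mirror codes). The boundaries, cycles and validity conditions are as follows.

| | boundaries ($r\in R$) | cycles | valid if and only if |
|---|---|---|---|
| symmetric | $(\alpha r,\,r\beta)$ | $\beta z=x\alpha$ | $\beta\alpha$ is central |
| asymmetric | $(\alpha r,\,\beta r)$ | $z\beta=x\alpha$ | $\alpha r\beta=\beta r\alpha$ for all $r$ |

In both cases, $k$ is the dimension of the space of those $r$ whose boundary is zero.

*Proof.* The generator $\mathbf S(g)$ is $(\alpha g,g\beta)$ or $(\alpha g,\beta g)$, respectively. Its symplectic product with $(z,x)$ is $\operatorname{tr}((\beta z+x\alpha)g)$ or $\operatorname{tr}((z\beta+x\alpha)g)$. This gives the cycles. The code is valid exactly when all boundaries are cycles. Finally, $k$ is $n$ minus the dimension of the space of boundaries. ∎

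The symmetric validity condition also appears in [KL26, Appendix A]. We will repeatedly use the fact that

$$\text{every cycle with }|z|+|x|<d\text{ is a boundary.}\tag{2.2}$$

## 3 Mirror Codes Beyond the Ceiling

### 3.1 Pairs and products

Let $F$ be a finite field of characteristic 2 and $H$ an abelian group. A *pair* consists of two elements $\alpha,\beta\in F[H]$. Its cycles are the solutions of $\beta z=\alpha x$, and its boundaries are the vectors $(\alpha r,\beta r)$. Its parameters are

$$n=|H|,\qquad k=\dim_F\{r:\alpha r=\beta r=0\},\qquad \tilde d=\min\max(|z|,|x|),$$

where the minimum is over cycles that are not boundaries.

Over $\mathbb F_2$, a pair is an abelian mirror code with $d\ge\tilde d$. For a single element $\alpha$, we write $\ker\alpha$ for the classical code $\{u:\alpha u=0\}$.

The first lemma is the hypergraph product argument of [TZ14] in this notation.

**Lemma 3.1** (Products). Let $\alpha\in F[H_1]$ and $\beta\in F[H_2]$ have kernels with parameters $[n_1,k_1,d_1]$ and $[n_2,k_2,d_2]$, where $k_1,k_2\ge1$. Over $H_1\times H_2$, the pair $(\alpha,\beta)$ has

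$$n=n_1n_2,\qquad k=k_1k_2,\qquad\tilde d=\min(d_1,d_2).$$

If $F=\mathbb F_2$, then $d=\tilde d$.

*Proof.* Write $P=F[H_1]\otimes F[H_2]$. The common kernel is $\ker\alpha\otimes\ker\beta$, which gives $k$.

Let $(z,x)$ be a cycle with $z\notin\alpha P$. Some functional $\varphi$ on $F[H_1]$ vanishes on $\alpha F[H_1]$ and has $u=(\varphi\otimes\mathrm{id})z\ne0$. Then $\beta u=(\varphi\otimes\mathrm{id})(\alpha x)=0$, so $|z|\ge|u|\ge d_2$. In the same way, $x\notin\beta P$ implies $|x|\ge d_1$.

If instead $z\in\alpha P$ and $x\in\beta P$, we may subtract a boundary to make $z=0$. Then $x\in\ker\alpha\otimes\beta F[H_2]$, so $(0,x)$ is a boundary. Hence $\tilde d\ge\min(d_1,d_2)$.

Conversely, $\alpha$ is not a unit. So for $0\ne u\in\ker\beta$, the cycle $(1\otimes u,0)$ is not a boundary. This gives a logical operator of weight $d_2$, and symmetrically there is one of weight $d_1$. ∎

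**Lemma 3.2** (Repetition and descent). Consider a pair over $F[H]$ with parameters $(n,k,\tilde d)$.

1. The same pair over $H\times\mathbb Z_\ell$ has parameters $(\ell n,\ell k,\tilde d)$.
2. Suppose $|F|=Q=2^D\ge4$. Then there is a binary pair $(\tilde\alpha,\tilde\beta)$ over $\mathbb Z_{Q-1}\times H$ with parameters $((Q-1)n,Dk,\ge\tilde d)$. The support of $\tilde\alpha$ projects onto $\operatorname{supp}\alpha\cup\{1\}\subseteq H$, and likewise for $\tilde\beta$.

*Proof.* For part 1, cycles and boundaries split over the $\ell$ cosets of $H$.

For part 2, the ring $\mathbb F_2[\mathbb Z_{Q-1}]$ is a product of fields, and sending a generator to a primitive element of $F$ identifies it with $F\times R'$ for a nonzero ring $R'$. Thus $\mathbb F_2[\mathbb Z_{Q-1}\times H]\cong F[H]\times R'[H]$. Take $\tilde\alpha=(\alpha,1)$ and $\tilde\beta=(\beta,1)$.

In the second factor, the common kernel is zero and every cycle is a boundary. So a cycle is a boundary exactly when its first component is. Projection to the first component does not increase support size. ∎

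**Lemma 3.3** (Non-CSS criterion). Suppose that the supports of a binary pair intersect and neither contains the other. Then the mirror code is not equivalently CSS.

*Proof.* On the qubit $1$, the generator $\mathbf S(g)$ has a $\mathbf Z$ part exactly when $g^{-1}\in\operatorname{supp}\alpha$. It has an $\mathbf X$ part there exactly when $g^{-1}\in\operatorname{supp}\beta$. So $\mathbf X$, $\mathbf Y$ and $\mathbf Z$ all occur on this qubit, and a local Clifford only permutes them. ∎

### 3.2 Sierpiński mirror codes

Our distance calculation rests on a property of the hypercube. We write $\triangle$ for symmetric difference.

**Lemma 3.4** (Stopping sets in the hypercube). Let $\mathcal E$ be a nonempty family of subsets of an $s$-element set. Suppose that for each $v\in\mathcal E$ and each element $i$, there is a $j\ne i$ with $v\triangle\{i,j\}\in\mathcal E$. Then $|\mathcal E|\ge s$.

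*Proof.* After a translation, we may assume $\emptyset\in\mathcal E$. The 2-sets in $\mathcal E$ then form a graph on $s$ vertices with no isolated vertex. If it has $p$ components, it has at least $s-p$ edges.

Fix an edge $\{i,j\}$. At least $2(p-1)$ vertices lie outside its component. For each such vertex $l$, there is an $l'\ne l$ with $\{i,j\}\triangle\{l,l'\}\in\mathcal E$. We cannot have $l'\in\{i,j\}$, since that would give an edge from $l$ into the component. So $\mathcal E$ contains the 4-set $\{i,j,l,l'\}$.

Each such 4-set accounts for at most two values of $l$. Hence $|\mathcal E|\ge1+(s-p)+(p-1)=s$. ∎

**Construction 1.** Fix $s\ge3$ and $m\ge0$, and let $q=2^m$. Let $x_1,\dots,x_{s-1}$ be the standard generators of $\mathbb Z_q^{s-1}$, and let $\zeta$ generate $\mathbb Z_3$.

- For even $s$, let $H_{s,m}=\mathbb Z_q^{s-1}$ and $\alpha_{s,m}=1+x_1+\dots+x_{s-1}$. Set $\nu_s=\mu_s=1$.
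- For odd $s$, let $H_{s,m}=\mathbb Z_3\times\mathbb Z_q^{s-1}$ and $\alpha_{s,m}=1+\zeta x_1+\zeta^2x_2+x_3+\dots+x_{s-1}$. Set $\nu_s=3$ and $\mu_s=2$.

**Lemma 3.5** (Exact classical parameters). The binary code $\ker\alpha_{s,m}$ has parameters

$$[\,\nu_sq^{s-1},\ \mu_sq^{s-2},\ \mu_ss^m\,].$$

*Proof.* Write $H=H_{s,m}$ and $\alpha=\alpha_{s,m}$. The dimension of the kernel equals that of $\mathbb F_2[H]/(\alpha)$.

For even $s$, eliminate $x_1=1+x_2+\dots+x_{s-1}$. The relation $x_1^q=1$ then holds automatically, so the quotient has dimension $q^{s-2}$.

For odd $s$, use $\mathbb F_2[\mathbb Z_3]=\mathbb F_2\times\mathbb F_4$. Over the first factor, $\alpha$ is a unit. Over the second, $\zeta$ becomes a primitive cube root of unity $\omega$, and we eliminate $x_1=\omega^{-1}(1+\omega^2x_2+x_3+\dots+x_{s-1})$. Its $q$-th power is $\omega^{-q}(1+\omega^{2q})=1$. The quotient therefore has binary dimension $2q^{s-2}$.

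Let $d_m$ be the distance. At $m=0$, the element $\alpha$ is $0$ or $1+\zeta+\zeta^2$, so $d_0=\mu_s$.

For $m\ge1$, write $\alpha=g_0+\dots+g_{s-1}$ with the terms in the order above, and let $H^2$ be the subgroup of squares. The isomorphism $H_{s,m-1}\to H^2$ given by $x_i\mapsto x_i^2$ and $\zeta\mapsto\zeta^2$ takes $\alpha_{s,m-1}$ to $\alpha^2$. So the kernel of $\alpha^2$ on each coset of $H^2$ has distance $d_{m-1}$.

Let $0\ne u\in\ker\alpha$, and let $u_v$ be its restriction to the coset $v\in H/H^2$. Since $\alpha^2u=0$, each nonzero $u_v$ has weight at least $d_{m-1}$. Let $\mathcal E=\{v:u_v\ne0\}$.

Identify $H/H^2$ with the even subsets of $\{0,\dots,s-1\}$, so that $g_ig_j$ corresponds to $\{i,j\}$ for $i\neq j$. The restriction of $\alpha u=0$ to the coset $vg_i$ reads

$$g_iu_v+\sum_{j\ne i}g_j\,u_{v\triangle\{i,j\}}=0 .$$

Thus $\mathcal E$ satisfies the hypothesis of Lemma 3.4, and $d_m\ge s\,d_{m-1}$.

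For the reverse inequality, take $u'\in\mathbb F_2[H^2]$ of weight $d_{m-1}$ with $\alpha^2u'=0$. Then $\alpha u'\in\ker\alpha$. It has weight exactly $s\,d_{m-1}$, because the $g_i$ lie in distinct cosets of $H^2$. ∎

**Theorem 3.6** (Sierpiński mirror codes). For $s,t\ge3$ and $l,m\ge1$, the pair $(\alpha_{s,l},\alpha_{t,m})$ over $H_{s,l}\times H_{t,m}$ is a mirror code with $|A|=s$, $|B|=t$ and

$$n=\nu_s\nu_t\,2^{l(s-1)+m(t-1)},\qquad \frac kn=\frac{\mu_s\mu_t}{\nu_s\nu_t}\,2^{-l-m},\qquad d=\min(\mu_ss^l,\ \mu_tt^m).$$

It is not equivalently CSS.

*Proof.* Combine Lemmas 3.1 and 3.5. The two supports meet only in the identity, so Lemma 3.3 applies. ∎

Now take $l=\lceil\log_s\Delta\rceil$ and $m=\lceil\log_t\Delta\rceil$, and let $\Delta\to\infty$. Then $d=\Theta(\Delta)$, $n=\Delta^{\Theta(1)}$ and $2^{l+m}=\Theta(\Delta^\gamma)$. This proves part 1 of Theorem A.

For example, $(s,t)=(4,5)$ gives the weight-9 family

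$$[\![\,3\cdot8^l16^m,\ \ 2\cdot4^l8^m,\ \ \min(4^l,\,2\cdot5^m)\,]\!],$$

for which $\gamma=\tfrac12+\log_52<0.931$. The growth is slow: at $(l,m)=(3,2)$ the code is $[\![393216,8192,50]\!]$, with $kd/n$ just above 1.

### 3.3 Cauchy mirror codes

In Construction 1, each doubling of $q$ multiplies the distance by $s$ but the length by $2^{s-1}$. Coefficients from a larger field bring these two factors much closer together.

Recall that a Cauchy matrix has entries $1/(a_i+b_j)$, where the $a_i$ are distinct, the $b_j$ are distinct, and no $a_i+b_j$ is zero. Every square submatrix of a Cauchy matrix is invertible.

**Construction 2.** Fix $D\ge2$ and $q=2^m$, and let $F=\mathbb F_{2^D}$. Choose an $\mathbb F_2$-basis $v_1,\dots,v_{D-1},\theta$ of $F$, and let $W$ be the span of the $v_i$. Let $x_1,\dots,x_{D-1},y$ be the standard generators of $H=\mathbb Z_q^D$. Define

$$f=\sum_{e\in\{0,1\}^{D-1}}\frac{x^e}{\theta+\sum_ie_iv_i},\qquad\sigma=\sum_{v\in W}\frac1{\theta+v},\qquad\alpha=f+\sigma y .$$

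**Lemma 3.7** (Cauchy fractal codes). Over $F$, the code $\ker\alpha$ has length $q^D$, dimension $q^{D-1}$, and distance at least $(2^{D-1}+1)^m$.

*Proof.* For $q=2$, multiplication by $f$ on $F[\mathbb Z_2^{D-1}]$ has the Cauchy matrix $(1/(\theta+v+v'))_{v,v'\in W}$. The all-ones vector is an eigenvector with eigenvalue $\sigma$, so $\sigma\ne0$.

For general $q$ we have $(f/\sigma)^q=1$. Eliminating $y$ gives $F[H]/(\alpha)\cong F[\mathbb Z_q^{D-1}]$, which proves the dimension formula.

Let $d_m$ be the distance and $\lambda=2^{D-1}+1$. Clearly $d_0=1$. For $m=1$, a nonzero codeword $u_0+yu_1$ has $\sigma u_1=fu_0$, so $u_0\ne0$. By the Cauchy property, $fu_0$ has fewer than $|u_0|$ zero entries. Hence $d_1\ge\lambda$.

Now let $m\ge1$ and $\Lambda=F[H^2]$. The algebra $F[H]$ is a free module over the local ring $\Lambda$, with a basis of $2^D$ coset representatives. Multiplication by $\alpha$ is given by a matrix over $\Lambda$. Modulo the maximal ideal, this is the check matrix of the $m=1$ code.

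Any set of fewer than $\lambda$ columns is therefore independent over the residue field. Such a set has a maximal minor that is a unit, so it is also independent over $\Lambda$. It follows that a nonzero codeword meets at least $\lambda$ cosets of $H^2$.

Its restriction to each coset is killed by $\alpha^2$. This element is obtained from the level-$(m-1)$ element by squaring the generators and applying the Frobenius automorphism of $F$. Both operations preserve weights, so each nonzero restriction has weight at least $d_{m-1}$. Hence $d_m\ge\lambda d_{m-1}$. ∎

**Theorem 3.8** (Cauchy mirror codes). For $D\ge2$ and $q=2^m\ge2$, there is an abelian mirror code with $|A|,|B|<4^D$ and

$$n=(2^D-1)q^{2D},\qquad k=Dq^{2D-2},\qquad d\ge\tilde d>q^{D-1}.$$

It is not equivalently CSS.

*Proof.* Apply Lemma 3.1 to two copies of Construction 2, and then apply part 2 of Lemma 3.2. Each support has at most $(2^D-1)(2^{D-1}+1)$ elements.

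The two binary elements have the same nonzero part over the identity of $H\times H$. Their remaining parts are nonzero and disjoint, so Lemma 3.3 applies. ∎

This completes the proof of Theorem A.

## 4 Bounds Over Arbitrary Groups

Fix a valid (a)symmetric mirror code with $|A|+|B|\le w$ and $k\ge1$. Theorem B is trivial when $d\le w$, so we assume $d>w$ unless stated otherwise. The letter $C$ denotes constants that depend only on $w$ and may change from line to line.

Put $c=\beta\alpha$ in the symmetric case and $c=0$ in the asymmetric case. Let $N$ be the subgroup generated by $\operatorname{supp}c$. Since $c$ is central, its support is a union of conjugacy classes with at most $w^2$ elements in total. In particular, $N$ is normal.

### 4.1 Hidden stabilizers

Khesin and Lu mention two alternative tableaux, $\mathbf Z(gA)\mathbf X(g^{-1}B)$ and $\mathbf Z(gA)\mathbf X(Bg^{-1})$. Our starting point is that the first commutes with the symmetric code, and the second with a valid asymmetric code. Since $d>w$, these operators must be stabilizers.

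**Lemma 4.1** (Two-sided ideals).

1. $R\alpha=\alpha R$ and $R\beta=\beta R$.
2. In the symmetric case, $\beta g\alpha\in cR$ for all $g\in G$.
3. The space $U=\{z:\beta z=0\}$ is the two-sided ideal $(R\beta)^\perp$. A vector $(z,0)$ is a cycle exactly when $z\in U$, and a boundary exactly when $z\in\alpha U$. Moreover, $k=\dim U-\dim\alpha U$.

*Proof.* In the symmetric case, $(g\alpha,\beta g)$ is a cycle. By (2.2), there is an $r$ with $g\alpha=\alpha r$ and $\beta g=r\beta$. This gives $R\alpha\subseteq\alpha R$, $\beta R\subseteq R\beta$ and $\beta g\alpha=cr$.

In the asymmetric case, $\alpha\beta=\beta\alpha$, so $(g\alpha,g\beta)$ is a cycle. Hence $g\alpha=\alpha r$ and $g\beta=\beta r$ for some $r$.

In both cases the resulting inclusions are equalities, because the dimensions agree.

By (2.1), the left and right annihilators of $\beta$ now both equal $(R\beta)^\perp$. Part 3 follows from Lemma 2.2, since $k$ is the dimension of the kernel of $\alpha:U\to U$. ∎

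The same reasoning applies to vectors $(0,x)$ and the ideal $V=(R\alpha)^\perp$. They are cycles exactly when $x\in V$, and the boundaries among them have codimension $k$. This already proves part of the ceiling conjecture.

**Proposition 4.2** (The ceiling for small subsets). Every valid mirror code with $\min(|A|,|B|)\le2$ has $kd\le wn$ if $d\le w$, and $kd\le n$ if $d>w$.

*Proof.* The first claim holds because $k\le n$. For the second, suppose $|B|\le2$. If $|B|=1$, then $U=0$ and $k=0$.

Otherwise, $U$ consists of the vectors that are constant on the right cosets of a cyclic subgroup, of order $\ell$ say. This subgroup is trivial for $B=\emptyset$, and it is $\langle b_2b_1^{-1}\rangle$ for $B=\{b_1,b_2\}$. Hence $k\le\dim U=n/\ell$.

Since $\alpha U\ne U$, some coset indicator lies outside $\alpha U$, and so $d\le\ell$. The case $|A|\le2$ is the same with $V$ in place of $U$. ∎

Among pairs $3\le s\le t$, we have $\gamma\ge1$ only for

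$$(3,3),\ (3,4),\ (3,5),\ (3,6),\ (4,4).$$

Theorem A and Proposition 4.2 therefore decide the ceiling conjecture for all other sizes.

### 4.2 Splitting along a normal subgroup

Lemmas 2.2 and 4.1 give an identity that holds for every $g$, namely $\beta g\alpha\in cR$ or $\alpha g\beta+\beta g\alpha=0$. Two terms of such an identity can cancel for many $g$ only if they differ by an element with few conjugates modulo $N$. We use this to split the identity into pieces.

For a subset $\Omega\subseteq G$, write $r_\Omega$ for the restriction of $r$ to $\Omega$.

**Lemma 4.3** (Splitting). There are normal subgroups $G_1$ and $N'\supseteq N$ of $G$ with the following properties.

1. $[G:G_1]\le C$, and $G_1$ centralizes both $N$ and $N'/N$.
2. $N'/N$ is generated by at most $C$ elements.
3. For every coset $\Omega$ of $N'$, we have $\beta_\Omega\alpha\in cR$ in the symmetric case, and $\alpha_\Omega\beta=\beta_\Omega\alpha$ in the asymmetric case.

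*Proof.* Let $Y=A\cup B^{-1}$. In both cases, the identity has the form

$$\sum_{y\in Y}y\,g\,q_y\in cR\qquad\text{for all }g\in G,\tag{4.1}$$

where each $q_y$ is supported in $Y$ and does not depend on $g$. Let $\Phi_\Omega(g)$ be the part of this sum with $y\in\Omega$. Property 3 says that $\Phi_\Omega(1)\in cR$.

*Step 1: choosing the subgroups.* Let $\operatorname{cl}(\delta)$ be the number of conjugates of $\delta N$ in $G/N$. Let $\mathcal D=Y^{-1}Y$, which has at most $w^2$ elements. Define

$$I(T)=(w^2)!\,(T!)^{w^2},\qquad T_0=1,\qquad T_{i+1}=2^{w+1}w^4I(T_i).$$

One of the intervals $(T_i,T_{i+1}]$ with $0\le i\le w^2$ contains no value $\operatorname{cl}(\delta)$ with $\delta\in\mathcal D$. Fix such an $i$, and call $\delta\in\mathcal D$ *small* if $\operatorname{cl}(\delta)\le T_i$.

Let $N'$ be generated by $N$ and all conjugates of the small elements. Let $G_1$ be the kernel of the conjugation action of $G$ on $\operatorname{supp}c$ and on the classes in $G/N$ of the small elements. Then $[G:G_1]\le I(T_i)$, and $N'/N$ has at most $w^2T_i$ generators. This proves properties 1 and 2.

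*Step 2: splitting for most $g$.* Call $g$ *bad* if $ygvN=y'gv'N$ for some $y,y',v,v'\in Y$ with $yN'\ne y'N'$. This equation says that

$$g^{-1}\delta g\equiv v'v^{-1}\pmod N,\qquad\text{where }\delta=y'^{-1}y .$$

Since $\delta\notin N'$, it is not small, and so $\operatorname{cl}(\delta)>T_{i+1}$. Each of the at most $w^4$ such equations holds for at most a fraction $1/\operatorname{cl}(\delta)$ of $G$. Hence fewer than $2^{-w-1}|G_1|$ elements are bad.

If $g$ is not bad, the sums $\Phi_\Omega(g)$ for different $\Omega$ occupy disjoint sets of cosets of $N$. The ideal $cR$ is closed under restriction to a coset of $N$, because $c\in\mathbb F_2[N]$. So (4.1) gives $\Phi_\Omega(g)\in cR$ for every $\Omega$.

*Step 3: passing to $g=1$.* Let $Z=N\cap G_1$, which is central in $G_1$. Fix a coset $\Omega$ that meets $Y$, and choose $y_0\in Y\cap\Omega$. For $y\in Y\cap\Omega$ and $g\in G_1$, put

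$$\delta_y=y_0^{-1}y\in N',\qquad\psi_y(g)=g^{-1}\delta_y\,g\,\delta_y^{-1}.$$

The element $\psi_y(g)$ lies in $N$ by property 1, and in $G_1$ by normality. So it lies in $Z$. Its centrality gives

$$\psi_y(gh)=h^{-1}\psi_y(g)\,\delta_yh\,\delta_y^{-1}=\psi_y(g)\psi_y(h)\qquad(g,h\in G_1).$$

Consider the function $\Psi:G_1\to R/cR$ defined by

$$\Psi(g)=g^{-1}y_0^{-1}\Phi_\Omega(g)=\sum_{y\in Y\cap\Omega}\psi_y(g)\,\delta_yq_y .$$

By Step 2, it vanishes at every $g$ that is not bad.

For $h\in G_1$, let $\partial_{y,h}$ send a function $\Xi$ to the function $g\mapsto\Xi(gh)+\psi_y(h)\Xi(g)$. Because $Z$ is abelian, this operator sends $g\mapsto\psi_{y'}(g)r$ to a function of the same form, and it sends it to zero when $y'=y$.

So for any elements $h_y\in G_1$, the product of the operators $\partial_{y,h_y}$ over $y\in Y\cap\Omega$ kills $\Psi$. Evaluating at $1$ gives

$$\sum_{S\subseteq Y\cap\Omega}\Big(\prod_{y\in(Y\cap\Omega)\setminus S}\psi_y(h_y)\Big)\Psi(h_S)=0,$$

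where $h_S$ is the product of the $h_y$ with $y\in S$, taken in a fixed order.

Choose the $h_y$ independently and uniformly in $G_1$. Each $h_S$ with $S\ne\emptyset$ is then uniform. There are fewer than $2^w$ such sets $S$, so with positive probability none of these $h_S$ is bad.

For such a choice, only the term $S=\emptyset$ remains, and it is a unit times $\Psi(1)$. Hence $\Psi(1)=0$, which means that $\Phi_\Omega(1)\in cR$. ∎

From now on, let

$$Z=N\cap G_1,\qquad M=N'\cap G_1 .$$

Both subgroups are normal in $G$, and they have index at most $C$ in $N$ and $N'$, respectively. By Lemma 4.3, $Z$ is central in $G_1$ and $M/Z$ is central in $G_1/Z$. So $M$ is nilpotent of class at most 2.

By Schreier's bound, $Z$ and $M/Z\cong MN/N$ each have at most $C$ generators.

### 4.3 Local solutions of sparse equations

Call a group *$I$-tame* if it has a subgroup of index at most $I$ that is nilpotent of class at most 2. Both $N$ and $N'$ are $C$-tame. The next two lemmas are standard, and we include proofs to make clear that the constants are uniform.

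**Lemma 4.4** (Polynomial growth). If $\Sigma$ is a subset of an $I$-tame group, then $|\Sigma^r|\le(r+1)^\kappa$ for all $r\ge1$, where $\kappa$ depends only on $I$ and $|\Sigma|$.

*Proof.* Fix a right transversal of the nilpotent subgroup, containing $1$. Given a word $\sigma_1\cdots\sigma_r$, let $t_i$ be the representative of the coset of $\sigma_1\cdots\sigma_i$, with $t_0=1$. The word equals $\big(\prod_it_{i-1}\sigma_it_i^{-1}\big)t_r$. The factors in parentheses come from a fixed set of $p\le I|\Sigma|$ elements of the nilpotent subgroup.

Commutators in that subgroup are central. Sorting the factors therefore leaves at most $r+1$ possible exponents for each of the $p$ elements, and at most $r^2+1$ for each of their commutators. Thus $|\Sigma^r|\le I(r+1)^{p+2p^2}$. ∎

**Lemma 4.5** (Ball growing). Suppose that every ball of radius $r\ge1$ in a finite graph has at most $(r+1)^\kappa$ vertices, where $\kappa\ge1$. For each $\eta\in(0,1]$, one can delete at most a fraction $\eta$ of the vertices so that every remaining component has at most $(5\kappa^2/\eta^2)^\kappa$ vertices.

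*Proof.* Pick a vertex, and let $\mathcal B_r$ be the ball of radius $r$ around it. Take the least $r\ge0$ with $|\mathcal B_{r+1}|\le(1+\eta)|\mathcal B_r|$. Set $\mathcal B_r$ aside, delete $\mathcal B_{r+1}\setminus\mathcal B_r$, and repeat in the rest of the graph. At most a fraction $\eta$ of the vertices is deleted.

At each stage, $2^{\eta r}\le(1+\eta)^r\le(r+1)^\kappa$. Since $\log(r+1)\le2\sqrt r$, this gives $r\le4\kappa^2/\eta^2$. ∎

**Lemma 4.6** (Local solutions). Consider a system of equations of the form $\sum_{i=1}^pu_im_i=0$ in unknowns $u_1,\dots,u_p\in R$. Suppose that all coefficients $m_i$ are supported in one set $\Sigma$ of size at most $C$, contained in a $C$-tame subgroup $H\le G$.

1. The solution space is spanned by solutions whose entries are all supported on one coset of $H$.
2. For each $\eta\in(0,1]$, it has a subspace of codimension at most $p\eta n$ that is spanned by solutions whose entries have weight at most $C\eta^{-C}$.

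The same holds if all coefficients multiply from the left.

*Proof.* Join $g,g'\in G$ when $g^{-1}g'\in\Sigma\Sigma^{-1}$. The positions that occur in any one scalar equation are pairwise adjacent. Each component of this graph lies in a coset of $H$, which proves part 1.

By Lemmas 4.4 and 4.5, deleting at most $\eta n$ vertices leaves components of size at most $C\eta^{-C}$. The solutions that vanish on the deleted vertices have codimension at most $p\eta n$. The restriction of such a solution to one component is again a solution, which proves part 2.

Inversion in $G$ exchanges left and right. ∎

We apply this first to division by $c$. Let $J=\sum_\Omega R\beta_\Omega$, where the sum is over the cosets of $N'$. This left ideal contains $R\beta$, and at most $w$ of its summands are nonzero.

**Lemma 4.7** (The pieces of $\beta$ generate almost the same ideal).

1. If $d>C|N|$, then $J=R\beta$.
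2. If $\eta\in(0,1]$ and $d>C\eta^{-C}$, then $\dim J/R\beta\le C\eta n$.

*Proof.* In the asymmetric case, $(\alpha_\Omega,\beta_\Omega)$ is a cycle by Lemma 4.3. By (2.2) it is a boundary, so $\beta_\Omega\in\beta R=R\beta$. Hence $J=R\beta$, and both claims hold.

In the symmetric case, fix $\Omega$ and write $\beta_\Omega\alpha=\sum_if_it_i$. Here $f_i\in\mathbb F_2[N]$, the $t_i$ lie in distinct cosets of $N$, and $\sum_i|f_i|\le w^2$. Lemma 4.3 implies that each $f_i\in cR$. Consider the system

$$\lambda f_i=u_ic\quad\text{for all }i,\tag{4.2}$$

in the unknowns $\lambda,u_i\in R$. Its coefficients are supported on at most $2w^2$ elements of $N$. Every $\lambda\in R$ occurs in some solution, because $f_i\in cR$ and $c$ is central.

Given a solution, put $u=\sum_iu_it_i$. Then

$$(\lambda\beta_\Omega)\alpha=cu=\beta(\alpha u),$$

so $(\alpha u,\lambda\beta_\Omega)$ is a cycle. If all entries of the solution have weight at most $\ell$, the two components of this cycle have total weight at most $(w^3+w)\ell$. When this is less than $d$, the cycle is a boundary, and so $\lambda\beta_\Omega\in R\beta$.

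Now apply Lemma 4.6 to (4.2). Part 1, with $\ell=|N|$, gives $\lambda\beta_\Omega\in R\beta$ for every $\lambda$. Part 2, with $\ell=C\eta^{-C}$, gives the same conclusion for all $\lambda$ in a subspace of codimension at most $(w^2+1)\eta n$. Summing over $\Omega$ proves both claims. ∎

### 4.4 Proof of Theorem B

Let

$$U'=J^\perp=\{z:\beta_\Omega z=0\text{ for all }\Omega\}.$$

Then $U'\subseteq U$ and $\dim U/U'=\dim J/R\beta$. Multiplying each equation $\beta_\Omega z=0$ on the left by a suitable group element puts its coefficient in $\mathbb F_2[N']$. So Lemma 4.6 applies to $U'$, with $H=N'$.

By (2.2) and Lemma 4.1, every element of $U$ of weight less than $d$ lies in $\alpha U$.

*Part 1.* Suppose $d>C|N'|$. By Lemma 4.7, $U=U'$. This space is spanned by vectors of weight at most $|N'|$, so $U=\alpha U$ and $k=0$. This is a contradiction. Hence $d\le C|N'|\le C|M|$.

*Part 2.* Suppose $d>C\eta^{-C}$. By Lemmas 4.6 and 4.7, the vectors of weight less than $d$ in $U$ span a subspace of codimension at most $C\eta n$. Therefore

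$$k=\dim U/\alpha U\le C\eta n .$$

Taking $\eta=(2C/d)^{1/C}$ proves the claim when $d\ge2C$. For smaller $d$, the claim follows from $k\le n$.

*Part 3.* We show that either $M$ is small or $G_1$ has a large abelian quotient. Put

$$m=[G_1:M],\qquad b=[M:Z],\qquad a=[G_1:[G_1,G_1]].$$

Let $\rho\le C$ bound the number of generators of $Z$ and of $M/Z$.

Suppose a group has a central subgroup $Z_0$ of index $\ell$ with $\rho$ generators. The image of the transfer is an abelian quotient of the group, and it contains all $\ell$-th powers in $Z_0$. Its order is therefore at least $|Z_0|/\ell^\rho$. Applying this to $M/Z\le G_1/Z$ and to $Z\le G_1$ gives

$$b\le am^\rho,\qquad|Z|\le a(mb)^\rho .$$

Consequently $|G_1|=mb|Z|\le(am)^{(\rho+2)^2}$. So $\max(a,m)\ge n^\delta/C$ for some $\delta>0$ that depends only on $w$.

If $m\ge n^\delta/C$, then part 1 gives $d\le Cn/m\le Cn^{1-\delta}$, as required.

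Otherwise $a\ge n^\delta/C$. The quotient $\bar G=G/[G_1,G_1]$ is $C$-tame and has order at least $a$. Let $\Sigma\subseteq\bar G$ consist of $1$, the images of $A$ and $B$, and their inverses. Join $u,v\in\bar G$ when $v\in\Sigma^2\{u,u^{-1}\}\Sigma^2$. This relation is symmetric.

The support of $\mathbf S(g)$ maps into $\Sigma\{\bar g,\bar g^{-1}\}\Sigma$, so any two of its qubits have equal or adjacent images. The ball of radius $r$ around $u$ lies in $\Sigma^{2r}\{u,u^{-1}\}\Sigma^{2r}$. By Lemma 4.4, it has at most $(r+1)^C$ vertices.

Apply Lemma 4.5 and pull the result back to $G$. We obtain a set $E$ of at most $\eta n$ qubits, and a partition of the other qubits into pieces of size at most $C\eta^{-C}n/|\bar G|$. No generator meets two pieces.

Suppose that $d$ exceeds the size of every piece. A cycle supported outside $E$ restricts to a cycle on each piece, and each of these restrictions is a stabilizer. So the complement of $E$ supports no logical operator. By Lemma 2.1, some logical operator is supported on $E$, and $d\le\eta n$. In all cases, then,

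$$d\le n\max\big(\eta,\ C\eta^{-C}/|\bar G|\big).$$

Choosing $\eta=|\bar G|^{-1/(C+1)}$ gives $d\le Cn^{1-\delta/(C+1)}$.

Finally, take $\varepsilon$ to be the least of the exponents obtained above. ∎

## 5 Abelian Versus Non-Abelian Groups

We begin with the exception that makes a distance threshold necessary.

**Proposition 5.1** (Strict domination can fail). There is a mirror code over $S_3$ with $|A|=|B|=3$ that no stabilizer code strictly dominates.

*Proof.* Let $A$ be the even permutations and $B$ the odd ones. The generators are $\mathbf Z(A)\mathbf X(B)$ and $\mathbf Z(B)\mathbf X(A)$. Hadamards on $B$ turn them into $\mathbf Z^{\otimes6}$ and $\mathbf X^{\otimes6}$, so the code is valid and has parameters $[\![6,4,2]\!]$.

The quantum Singleton bound states that $n'-k'\ge2(d'-1)$ [KL97]. Together with $n'\le6$, $k'\ge4$ and $d'\ge2$, it forces equality in all three inequalities. ∎

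To dominate codes of large distance, we need abelian competitors whose distance is nearly linear. Concatenated quantum Reed–Solomon codes [KL96, GGB99] suffice, once they are written as mirror codes.

**Lemma 5.2** (Concatenated mirror codes). Let $L=4^h-1$ with $h\ge2$. For every $j\ge1$ there is an abelian mirror code with

$$n=L^{j+1},\qquad k\ge(L/3)^j,\qquad\tilde d\ge(L/3)^j.$$

*Proof.* Let $F=\mathbb F_{L+1}$ and $H=\mathbb Z_L^j$. The Fourier transform identifies $F[H]$ with the algebra of $F$-valued functions on $\{0,\dots,L-1\}^j$.

Split $\{0,\dots,L-1\}$ into three intervals $I_0,I_Z,I_X$ of length $L/3$. A frequency in $I_0^j$ has *type* $0$. Any other frequency has type $Z$ or $X$, according to the interval containing its first coordinate outside $I_0$. Define a pair by setting $(\hat\alpha,\hat\beta)$ equal to $(0,0)$, $(0,1)$ and $(1,0)$ on the types $0$, $Z$ and $X$, respectively. Its dimension is $(L/3)^j$.

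A cycle has $\hat z=0$ on type $Z$ and $\hat x=0$ on type $X$. It is a boundary exactly when $\hat z$ and $\hat x$ both vanish on type $0$. By symmetry, it suffices to prove that $|z|\ge(L/3)^j$ whenever $\hat z$ vanishes on type $Z$ but not identically on type $0$.

We use induction on $j$, the case $j=0$ being clear. View $z$ as an array of columns along the first coordinate. The transform of each column vanishes on $I_Z$. By the Vandermonde determinant, each nonzero column has weight greater than $L/3$.

Choose $i\in I_0$ such that $\hat z(i,\cdot)$ is not identically zero on $I_0^{j-1}$. Evaluating the transform of each column at $i$ gives a vector on $\mathbb Z_L^{j-1}$ that satisfies the inductive hypothesis. So at least $(L/3)^{j-1}$ columns are nonzero, which completes the induction.

Part 2 of Lemma 3.2 now gives the binary code. ∎

The following statement includes Theorem C.

**Theorem 5.3** (Domination at large distance). Fix $w$. Every valid mirror code with $|A|+|B|\le w$, $k\ge1$ and $d\ge d_0(w)$ is dominated by an abelian mirror code with $n'\le n$, $k'>k$ and $d'>d$.

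If also $d\le n^{1/2-\delta}$ for some $\delta\in(0,1/2)$, and $d\ge d_0(w,\delta)$, then the dominating code can be chosen with check weight bounded in terms of $w$ and $\delta$.

*Proof.* Take $C$ and $\varepsilon<1$ from Theorem B. For large $d$, that theorem gives

$$k\le Cnd^{-\varepsilon},\qquad n\ge(d/C)^{1+\varepsilon}.$$

Fix $L$ in Lemma 5.2 so large that $\eta=\log3/\log(L/3)$ is less than $\varepsilon$. Choose the least $j$ with $(L/3)^j>d$. The resulting code has $\tilde d>d$, length $n_1=O(d^{1+\eta})$, and rate $\Omega(d^{-\eta})$. The implied constants depend only on $w$.

For large $d$ we have $n_1\le n$. Repeat the code $\lfloor n/n_1\rfloor$ times, using Lemma 3.2. This gives an abelian mirror code with $n/2\le n'\le n$, $d'>d$ and $k'=\Omega(nd^{-\eta})$. For large $d$, this value of $k'$ exceeds $k$.

For the second claim, we have $n\ge d^{2+4\delta}$. Use Theorem 3.8 instead, with $D$ so large that $\eta=2/(D-1)$ is less than $\min(\varepsilon,4\delta)$. Take the least $q$ with $q^{D-1}\ge d$. This code has $\tilde d>d$, length $O(d^{2+\eta})$, rate $\Omega(d^{-\eta})$, and check weight below $2\cdot4^D$. The same repetition argument applies. ∎

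## 6 Discussion and Outlook

We have shown that $kd/n$ can grow polynomially for mirror codes of fixed weight, starting at weight 9. At the same time, their rate must decay polynomially in the distance, whatever the group. The commutation relation confines some logical operator to a coset of a normal subgroup that is nearly nilpotent. This gives a structural reason to expect little from strongly non-abelian groups, in line with the search in [KL26].

Our results also bear on a question of Khesin and Lu about groups whose order is a power of two. If $|A|$ or $|B|$ is odd, then $\alpha$ or $\beta$ is a unit over such a group, and $k=0$. These groups are not always poor, however. For $(s,t)=(4,6)$, the codes of Theorem 3.6 have $n$ a power of two and unbounded $kd/n$.

Several questions remain. The first is whether the ceiling holds for the five undecided pairs $(3,3)$, $(3,4)$, $(3,5)$, $(3,6)$ and $(4,4)$. The pair $(3,3)$ is the most important in practice. The pair $(4,4)$ lies exactly on the threshold $\gamma=1$.

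A second direction is quantitative. The constants in Theorem B are effective but enormous, because of the iterated factorials in Lemma 4.3. The theorem therefore says nothing at the block lengths of present devices. It would be useful to know whether the best exponent in $kd^{\varepsilon}=O(n)$ is the value $1/\log s+1/\log t$ attained by the Sierpiński mirror codes.

Finally, Theorem 5.3 allows the dominating code to have heavier checks. We have not decided whether a non-abelian mirror code of large distance can always be matched by an abelian one of the same weight.
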